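# An elementary proof of the improved Duchet–Meyniel bound for dominating models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawarabayashi, Wood and Yip proved that every $n$-vertex graph $G$ has a dominating clique model of order greater than $0.51075\,n/\alpha(G)$. Their proof depends on the structure theorem for claw-free graphs, Reed's conjecture for claw-free graphs, the seagull packing theorem, and Gallai's theorem on critical graphs. We replace all of these by one double count. The resulting proof is short, uses no outside results, and gives the same constant with a slightly better additive term.

## 1. Introduction

Graphs are finite and simple. A *dominating $K_t$-model* in $G$ is a sequence $(T_1,\dots,T_t)$ of disjoint non-empty subtrees of $G$ such that, for $i<j$, every vertex of $T_j$ has a neighbour in $T_i$. Let $h(G)$ be the *dominating Hadwiger number*, the largest $t$ for which such a model exists. It is at most the ordinary Hadwiger number $\operatorname{had}(G)$.

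### Previous results

Let $G$ have $n\ge1$ vertices and independence number $\alpha$. Duchet and Meyniel [6] proved that $n\le(2\alpha-1)\operatorname{had}(G)$. Fox [8] gave the first constant-factor improvement, using a theorem of Chudnovsky and Fradkin [2] that rests on the structure theorem for claw-free graphs [3]. Extending his method, Balogh and Kostochka [1] proved that $n\le(2-1/19.2)\,\alpha\operatorname{had}(G)$.

For dominating models, Illingworth and Wood [10] proved that $n\le(2\alpha-1)h(G)$. The best known constant is due to Kawarabayashi, Wood and Yip [11, Theorem 4]:

$$
h(G)\ge\frac{n}{(2-c)\alpha}>0.51075\,\frac n\alpha,
\qquad\text{where } c:=\frac{49-\sqrt{2113}}{72}=0.0421\ldots
\tag{1}
$$

Their proof first shows that every claw-free graph has an odd dominating model of order at least $2\chi/3$. That step uses four substantial theorems:

- Reed's conjecture for claw-free graphs, proved by King and Reed [12] from the structure theorem;
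- the Chudnovsky–Seymour theorem on covering tame graphs by four cliques [4];
- the Chudnovsky–Seymour seagull packing theorem [5];
- Gallai's theorem on small critical graphs [9].

They also quote a lemma of Balogh and Kostochka on connected dominating sets.

### What is new

We prove the following from first principles.

**Theorem 1.** *Let $f(a):=(2-c)a-(1-2c)$. Every graph $G$ with $n\ge1$ vertices satisfies*
$$n\le f(\alpha(G))\,h(G).$$

Since $f(a)<(2-c)a$, this implies (1). Since $f(a)=2a-1-c(a-2)$, it also improves the Illingworth–Wood bound for every $\alpha\ge3$.

The main point is that no colouring theorem is needed. The proof of (1) uses only the inequality $n\le\frac32\alpha h$ for claw-free graphs. We obtain it by summing a simple local bound over a maximum independent set (Lemma 3). This removes all four theorems listed above. As far as I know, it gives the first constant-factor improvement of the Duchet–Meyniel bound that avoids the structure theory of claw-free graphs, even for ordinary minors. The $2\chi/3$ theorem of [11] is bypassed, not reproved.

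### What is borrowed

Lemma 2 is the argument of Plummer, Stiebitz and Toft [13], adapted to dominating models in [11]. The double count in Lemma 3 is the one behind Fajtlowicz's bound $\alpha\ge2n/(\Delta+1+\omega)$ [7]. The induction in Section 3 follows [11] and uses Fox's potential function [8]. Lemma 4 is the lemma of Balogh and Kostochka [1, Lemma 2.1] quoted in [11]. We prove it in Section 4, so that nothing is taken on trust.

### Notation

For $X\subseteq V(G)$, let $N[X]$ be its closed neighbourhood, let $\alpha(X):=\alpha(G[X])$, and let $\kappa(X)$ be the number of components of $G[X]$. The set $X$ is *dominating* if $N[X]=V(G)$, and *connected* if $\kappa(X)=1$. A *claw* is an induced $K_{1,3}$.

Clearly $h(G)\ge\omega(G)$, and $h$ does not increase on passing to a subgraph. Moreover,

$$
h(G-S)\le h(G)-1\quad\text{for every connected dominating set }S,
\tag{2}
$$

because a spanning tree of $G[S]$ can be put in front of any dominating model in $G-S$.

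## 2. Claw-free graphs

**Lemma 2.** *If $\alpha(H)\le2$ and $Q$ is a clique of $H$, then $|V(H)|+|Q|\le3h(H)$.*

*Proof.* Use induction on $|V(H)|$. Suppose that $H-Q$ contains an induced three-vertex path. Its two ends dominate $H$, since $\alpha(H)\le2$. Delete the path, and apply (2) and induction.

Otherwise every component of $H-Q$ is complete. So $V(H)\setminus Q$ is the union of two disjoint, possibly empty, cliques with no edges between them. Since $\alpha(H)\le2$, each vertex of $Q$ is adjacent to all of one of these cliques. Hence $V(H)$ is the union of two cliques, and $|V(H)|+|Q|\le3\omega(H)\le3h(H)$. ∎

**Lemma 3.** *Every claw-free graph $G$ satisfies $|V(G)|\le\frac32\alpha(G)h(G)$.*

*Proof.* Let $I$ be a maximum independent set. For $v\in I$, put
$$Q_v:=\{u\in V(G):N[u]\cap I=\{v\}\}\subseteq N[v].$$
This is a clique, since two non-adjacent vertices of $Q_v$ could replace $v$ in $I$. Also $\alpha(N[v])\le2$, since $G$ is claw-free.

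Every vertex of $G$ either lies in $N[v]$ for at least two vertices $v\in I$, or lies in both $N[v]$ and $Q_v$ for one $v\in I$. Applying Lemma 2 to each $G[N[v]]$ gives
$$
2|V(G)|\le\sum_{v\in I}\bigl(|N[v]|+|Q_v|\bigr)\le3\alpha(G)h(G).\qquad∎
$$

## 3. Proof of Theorem 1

The *potential* of a set $X\subseteq V(G)$ is
$$\phi(X):=2\alpha(X)-|X|-\kappa(X).$$
It is additive over disjoint sets with no edges between them. An independent set has potential $0$, and a claw has potential $1$.

Call $G$ *$\alpha$-connected* if $\alpha(W)+\alpha(W')>\alpha(G)$ for every partition of $V(G)$ into non-empty sets $W,W'$. The next lemma is proved in Section 4.

**Lemma 4.** *Let $G$ be a non-empty $\alpha$-connected graph, and let $p:=\max_{X\subseteq V(G)}\phi(X)$. Then $G$ has a connected dominating set of size at most $2\alpha(G)-1-\frac23p$.*

*Proof of Theorem 1.* Use induction on $n$, and write $\alpha:=\alpha(G)$ and $h:=h(G)$. If $\alpha=1$, then $n=h\le f(1)h$. If $\alpha\ge2$, then $f(\alpha)\ge\frac32\alpha$, so by Lemma 3 we may assume that $G$ contains a claw.

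If $V(G)$ splits into non-empty sets $W,W'$ with $\alpha(W)+\alpha(W')=\alpha$, apply induction to both parts and use $f(a)+f(b)\le f(a+b)$. So assume that $G$ is $\alpha$-connected.

Suppose that $G$ has a connected dominating set $S$ with $|S|\le f(\alpha)$. Then $n-|S|\le f(\alpha)(h-1)$ by (2) and induction (or trivially, if $S=V(G)$), and we are done. So by Lemma 4 we may assume that $f(\alpha)<2\alpha-1-\frac23p$, and hence

$$p<\tfrac32c\alpha.\tag{3}$$

Take a maximal family of disjoint claws with no edges between them. Let $r\ge1$ be the number of claws, let $A$ be the union of their vertex sets, and let $B:=N[A]$. Then $r=\phi(A)\le p$. The graph $G-B$ is claw-free and has independence number at most $\alpha-3r$. By Lemma 3,
$$n-|B|\le\tfrac32(\alpha-3r)h.$$

Let $I$ be a maximum independent set of $G[B]$. The set $A\cup I$ has at most $4r+|I|$ vertices and induces at most $r$ components. Hence $p\ge\phi(A\cup I)\ge|I|-5r$, and so
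$$\alpha(B)\le p+5r\le6p<9c\alpha<\alpha.$$
In particular $B\ne V(G)$, and induction gives $|B|\le f(p+5r)h$. Adding the two bounds and using $r\le p$,

$$
\begin{aligned}
\frac nh&\le f(p+5r)+\tfrac32(\alpha-3r)\\
&\le f(6p)+\tfrac32(\alpha-3p)\\
&=f(\alpha)-\left(\tfrac12-c\right)\alpha+\left(\tfrac{15}2-6c\right)p.
\end{aligned}
$$

The constant $c$ satisfies $36c^2-49c+2=0$, which says that $\left(\frac{15}2-6c\right)\cdot\frac32c=\frac12-c$. So (3) gives $n/h\le f(\alpha)$. ∎

## 4. Proof of Lemma 4

We construct three connected dominating sets and average their sizes. Write $V:=V(G)$ and $\alpha:=\alpha(G)$. Since $G$ is $\alpha$-connected, it is connected. Let $\gamma$ be the minimum size of a connected dominating set.

Every $K\subseteq V$ satisfies $\alpha(K)+\alpha(V\setminus N[K])\le\alpha$. So $\alpha$-connectedness gives

$$
\alpha(N[K])>\alpha(K)\quad\text{whenever }K\ne\varnothing\text{ and }N[K]\ne V.
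\tag{4}
$$

**Clusters and cells.** Let $Y$ be a dominating set. Join two vertices of $Y$ if their closed neighbourhoods in $G$ intersect. Call the vertex sets of the components of this auxiliary graph the *clusters* of $Y$, and let $k(Y)$ be their number. The *cell* of a cluster $K$ is $N[K]$. The cells partition $V$, and no vertex of $Y$ has a neighbour outside its own cell.

A cluster $K$ can be made connected by adding at most $\kappa(K)-1$ vertices, each adjacent to two of its components. Since $G$ is connected, some $k(Y)-1$ edges join the cells into a tree. Adding the ends of these edges as well gives a connected dominating set. Thus

$$
\gamma\le|Y|+\bigl(\kappa(Y)-k(Y)\bigr)+2\bigl(k(Y)-1\bigr)=2\alpha(Y)-\phi(Y)+k(Y)-2.
\tag{5}
$$

**Aligning.** Let $M\subseteq Y$ and $L\subseteq V$ be independent sets. To *align $L$ with $(Y,M)$*, replace $L\cap C$ by $M\cap C$ in every cell $C$ of $Y$ for which $|L\cap C|\le|M\cap C|$. The resulting set $L'$ is independent, and $|L'|\ge|L|$. In each cell, $L'$ either agrees with $M$ or has more vertices than $M$. So *$L'$ differs from $M$ in at most $|L'|-|M|$ cells.*

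**An extremal set.** Choose $X$ with $\phi(X)=p$ and, subject to this, with $\alpha(X)$ maximum. Then $X$ is dominating, since adding an undominated vertex would preserve $\phi(X)$ and increase $\alpha(X)$. If $k(X)=1$, the lemma follows from (5) and $p\ge0$. So assume that $k(X)\ge2$.

Denote the clusters of $X$ by $X_i$ and their cells by $V_i$. Put $p_i:=\phi(X_i)$, so that $p=\sum_ip_i$. Each $p_i$ is at least $1$. Otherwise, replacing $X_i$ by a maximum independent set of $G[V_i]$ would not decrease $\phi(X)$, and would increase $\alpha(X)$ by (4). Let $k_1,k_2,k_3$ count the indices with $p_i=1$, $p_i=2$ and $p_i\ge3$, respectively. Then

$$k_1+2k_2+3k_3\le p.\tag{6}$$

Fix a maximum independent set $J$ of $G[X]$. An independent set $L$ *keeps* the index $i$ if $L\cap V_i=J\cap V_i$, and *loses* it otherwise. For $t\in\{0,1,2\}$, call $L$ *$t$-admissible* if it keeps every $i$ with $p_i>t$. Let $\ell_t$ be the largest size of a $t$-admissible set. Then
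$$|J|=\ell_0\le\ell_1\le\ell_2\le\alpha.$$

**Claim.** *Let $L$ be a largest $t$-admissible set, and let $Y$ be the union of $L$ and all $X_i$ such that $L$ keeps $i$. Then $Y$ is dominating, and*

$$
\gamma+1+p\le2\ell_t+\sum_{i\text{ lost by }L}p_i+m,
\tag{7}
$$

*where $m$ is the number of clusters of $Y$ that contain some $X_i$ with $p_i>t$.*

*Proof.* A vertex not dominated by $Y$ would lie in a cell $V_i$ with $p_i\le t$, and could be added to $L$. So $Y$ is dominating. The graph $G[Y]$ consists of the graphs $G[X_i]$ with $i$ kept, together with isolated vertices from $L$. Hence $\alpha(Y)=\ell_t$ and $\phi(Y)=p-\sum_{i\text{ lost}}p_i$. By (5), it remains to show that $k(Y)\le m+1$.

Each $X_i$ with $p_i>t$ lies within a single cluster of $Y$. Suppose that a cluster $K$ of $Y$ contains none of these sets. Then $N[K]$ is disjoint from every $V_i$ with $p_i>t$. So replacing $L\cap K$ in $L$ by a maximum independent set of $G[N[K]]$ gives a $t$-admissible independent set. It follows that $\alpha(N[K])\le|L\cap K|\le\alpha(K)$, and so $N[K]=V$ by (4). Thus $k(Y)=1$ if such a cluster exists, and $k(Y)=m$ otherwise. ∎

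**Three applications.** First, taking $t=0$ and $L=J$ in (7) gives

$$\gamma+1+p\le2\ell_0+k_1+k_2+k_3.\tag{A}$$

Next, align a largest $1$-admissible set with $(X,J)$, obtaining $L_1$. Aligning with $(X,J)$ never loses a kept index, so $L_1$ is still a largest $1$-admissible set. It loses at most $\ell_1-\ell_0$ indices, all with $p_i=1$. Let $Y_1$ be the dominating set that the Claim associates with $L_1$.

Now align a largest $2$-admissible set with $(Y_1,L_1)$, obtaining $L'$. Both the original set and $L_1$ agree with $J$ on every $V_i$ with $p_i>2$, so $L'$ is still a largest $2$-admissible set. It differs from $L_1$ in at most $\ell_2-\ell_1$ cells of $Y_1$.

Finally, align $L'$ with $(X,J)$. This gives a largest $2$-admissible set $L_2$ that loses at most $\ell_2-\ell_0$ indices. Let $d$ be the number of these with $p_i=2$; the others have $p_i=1$. Applying (7) to $L_2$ gives

$$\gamma+1+p\le2\ell_2+(\ell_2-\ell_0+d)+k_3.\tag{B}$$

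Each of these $d$ indices $i$ is lost by $L'$ but kept by $L_1$. So $L'$ differs from $L_1$ in the cell of $Y_1$ that contains $V_i$. Hence the corresponding $d$ sets $X_i$ lie in at most $\ell_2-\ell_1$ clusters of $Y_1$. There are $k_2-d+k_3$ other sets $X_i$ with $p_i>1$. Applying (7) to $L_1$ therefore gives

$$\gamma+1+p\le2\ell_1+(\ell_1-\ell_0)+(\ell_2-\ell_1)+(k_2-d+k_3).\tag{C}$$

Adding (A), (B) and (C), and using (6),
$$
3(\gamma+1+p)\le2\ell_1+4\ell_2+k_1+2k_2+3k_3\le6\alpha+p.
$$
Thus $\gamma\le2\alpha-1-\frac23p$. This proves Lemma 4 and completes the proof of Theorem 1. ∎

## References

1. J. Balogh and A. V. Kostochka, Large minors in graphs with given independence number, *Discrete Math.* 311 (2011), 2203–2215.
2. M. Chudnovsky and A. O. Fradkin, An approximate version of Hadwiger's conjecture for claw-free graphs, *J. Graph Theory* 63 (2010), 259–278.
3. M. Chudnovsky and P. Seymour, The structure of claw-free graphs, in *Surveys in Combinatorics 2005*, Cambridge University Press, 2005.
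4. M. Chudnovsky and P. Seymour, Claw-free graphs VI. Colouring, *J. Combin. Theory Ser. B* 100 (2010).
5. M. Chudnovsky and P. Seymour, Packing seagulls, *Combinatorica* 32 (2012).
6. P. Duchet and H. Meyniel, On Hadwiger's number and the stability number, *Ann. Discrete Math.* 13 (1982).
7. S. Fajtlowicz, On the size of independent sets in graphs, *Congr. Numer.* 21 (1978).
8. J. Fox, Complete minors and independence number, *SIAM J. Discrete Math.* 24 (2010).
9. T. Gallai, Kritische Graphen II, *Publ. Math. Inst. Hungar. Acad. Sci.* 8 (1963).
10. F. Illingworth and D. R. Wood, Dominating $K_t$-models, *J. Graph Theory* (2025).
11. K. Kawarabayashi, D. R. Wood and J. H. Yip, Independence number and odd dominating models, arXiv:2611.11205 (2026).
12. A. D. King and B. A. Reed, Claw-free graphs, skeletal graphs, and a stronger conjecture on $\omega$, $\Delta$, and $\chi$, *J. Graph Theory* 78 (2015); arXiv:1212.3036.
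13. M. D. Plummer, M. Stiebitz and B. Toft, On a special case of Hadwiger's conjecture, *Discuss. Math. Graph Theory* 23 (2003), 333–363.
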